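\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wass}{\mathbb{W}}
\newcommand{\Pn}{\mathbb{P}_n}

\title{A Short Proof of the Wasserstein Minimax Bounds for Dependence in Multivariate Regularly Varying Extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the minimax upper and lower bounds of Zhang, Blanchet, Marzouk, Nguyen and Wang for the spectral measure of a linear model with Pareto-like factors. The Wasserstein error of the Peak-over-Threshold estimator is controlled by $m+1$ scalar sums, where $m$ is the number of factors, and one conditional probability estimates all of their means. The resulting bound holds at every sample size and has no logarithmic loss unless the tail index is one. The lower bound follows by rescaling a single factor and bounding a density ratio pointwise. The same method gives the rate of their two-step estimator, and shows that a variant attains this rate without the auxiliary estimator of the tail normalizing constant that they assume.
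\end{abstract}

\section{Introduction}

The joint extremes of a regularly varying random vector are described by its spectral measure, the limiting law of its direction when its norm is large~\cite{resnick}. In a linear model $X=AZ$ with independent heavy-tailed factors, this measure is discrete, with atoms in the directions of the columns of $A$~\cite{cooley}. The standard estimator is the Peak-over-Threshold estimator, the empirical law of the directions of the observations whose norm exceeds a threshold.

Discrete spectral measures have been estimated by clustering in~\cite{janssen,avella,deng,boulin}, and latent factor models for extremes are developed further in~\cite{boulinbucher}. Concentration bounds for general empirical angular measures appear in~\cite{clemencon}. The minimax problem for the linear model was posed by Zhang, Blanchet, Marzouk, Nguyen and Wang~\cite{zhang}, over a class of the Hall--Welsh type~\cite{hall} with tail index $\alpha$ and a parameter $s\in(0,\frac12)$ measuring closeness to the Pareto law. Put $s_*=1/(2+\max\{1,\alpha\})$. Their main result~\cite[Theorems~3.1 and~3.2]{zhang} has two halves. Under the loss $\Wass_p^p$, the Peak-over-Threshold estimator has rate $n^{-\min\{s,s_*\}}$, up to logarithms when $s\ge s_*$; and no estimator improves on $n^{-s}$.

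The objective of this paper is to prove both halves by elementary means. The only earlier proof we know is the original one. There, the bias is computed from the density in polar coordinates, by integrating over $2^{m-1}$ rectangles near each atom. The fluctuations are handled by the coupling theorem of~\cite{bobbia}, symmetrization, a concentration inequality for Wasserstein distances, and a functional limit theorem for the tail empirical process. The lower bound uses surface-integral formulas for the density of $X$ and Taylor expansions whose first-order terms cancel by symmetry. None of these tools is needed below.

Our approach is to label each exceedance by its largest weighted factor and to condition on the other factors. The event of an exceedance with a given label then becomes a one-dimensional Pareto tail event. This conditioning is due to Asmussen and Kroese~\cite{asmussen}, who introduced it for rare-event simulation; see~\cite{kortschak} for error rates in that setting. Grouping exceedances by their large factor also appears in Avella Medina, Davis and Samorodnitsky~\cite[Section~4]{avella}, who obtain a rate for the locations of the atoms but do not pursue one for the masses. From~\cite{zhang} we keep three ideas, though we use none of its results: the case distinction in Lemma~\ref{lem:flat}, the use of two hypotheses that agree in the bulk (which goes back to~\cite{hall}), and the design of the two-step estimator.

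The contributions are the following.
\begin{itemize}[leftmargin=5mm]
\item We prove the upper bound using only Kantorovich--Rubinstein duality and Bernstein's inequality. It holds in finite samples, and the logarithmic factor disappears when $\alpha\ne1$.
\item We prove the lower bound by comparing two densities in the latent space, with no expansion and no formula for the density of $X$.
\item As a supplement, we prove the rate of the two-step estimator of~\cite[Theorem~3.5]{zhang}. That estimator presupposes an estimator of a normalizing constant, whose construction was left open. We show that counting at two thresholds makes it unnecessary.
\end{itemize}

Section~\ref{sec:setting} sets up the problem, Section~\ref{sec:main} presents the results, and Section~\ref{sec:discussion} discusses what remains open. Proofs not given in place are in Appendix~\ref{app}.

\section{Notations, Preliminaries and Problem Setup}\label{sec:setting}

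\subsection{Notations}
We fix $\alpha>0$, $p\ge1$, integers $m\ge d\ge2$, and constants $0<l<1<u$, $\sigma>0$, $0<s<\frac12$, $0<\xi<1$ and $\zeta>0$. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on these parameters and on the constants implicit in the choice of thresholds. The symbols $\tilde O$ and $\tilde\Theta$ hide powers of $\log n$. For a matrix $A\in\R^{d\times m}$, we write $A_{\cdot i}$ for its $i$-th column and $JA=\sqrt{\det(AA^\top)}$.

The simplex $\aleph_+^1=\{\omega\in\R_+^d:\|\omega\|_1=1\}$ carries the $\ell_1$-distance and has diameter $2$. For probability measures on it, $\Wass_p^p(\mu,\mu')$ is the infimum of $E\|\omega-\omega'\|_1^p$ over all couplings of $\omega\sim\mu$ and $\omega'\sim\mu'$. In particular, $\Wass_p^p\le2^{p-1}\Wass_1\le2^p$.

\subsection{Preliminary: Three Standard Tools}
Kantorovich--Rubinstein duality~\cite[Chapter~5]{villani} states that $\Wass_1(\mu,\mu')$ is the supremum of $\int\phi\,\dd(\mu-\mu')$ over $1$-Lipschitz functions $\phi$. By Bernstein's inequality~\cite[Theorem~2.10]{blm}, a sum $N$ of independent $[0,1]$-valued random variables satisfies
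\begin{equation}\label{eq:bernstein}
P\big(|N-EN|>\sqrt{2x\,EN}+x\big)\le2e^{-x},\qquad x>0.
\end{equation}
Finally, for probability densities $g$ and $f>0$, the Cauchy--Schwarz inequality bounds the total variation distance between the product laws~\cite[Section~2.4]{tsybakov}:
\begin{equation}\label{eq:chi}
\mathrm{TV}(g^{\otimes n},f^{\otimes n})\le\tfrac12\sqrt{(1+\chi^2)^n-1},\qquad \chi^2=\int(g/f-1)^2f.
\end{equation}

\subsection{Model Description and Statistic of Interest}
We observe $n$ independent copies $X^{(1)},\dots,X^{(n)}$ of $X=AZ$, where $A\in\R_+^{d\times m}$ and $Z\in\R_+^m$ is latent. The target is the spectral measure
\[
K_A=\sum_{i=1}^mw_i\delta_{h_i},\qquad\text{where}\quad a_i=\|A_{\cdot i}\|_1,\quad h_i=\frac{A_{\cdot i}}{a_i},\quad w_i=\frac{a_i^\alpha}{\sum_{j=1}^ma_j^\alpha}.
\]
Put $Y_i=a_iZ_i$, so that $X=\sum_iY_ih_i$. Write $R=\|X\|_1=\sum_iY_i$, $\Upsilon=X/R$ and $S_i=R-Y_i$. Since $\Upsilon-h_i=\sum_{j\ne i}(Y_j/R)(h_j-h_i)$, we have
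\begin{equation}\label{eq:angle}
\|\Upsilon-h_i\|_1\le2S_i/R.
\end{equation}

In the baseline model, $Z$ has the product Pareto density $g_0(z)=\prod_{i=1}^m\alpha(1+z_i)^{-(\alpha+1)}$, and we write $P_0$ and $E_0$. For $\tau\ge1$ define
\[
\rho(\tau)=\begin{cases}\tau^{-\min\{1,\alpha\}}&\text{if }\alpha\ne1,\\ (1+\log\tau)/\tau&\text{if }\alpha=1.\end{cases}
\]
A union bound gives the first of the following inequalities, and integrating it over $y\in[1,\tau]$ gives the second:
\begin{equation}\label{eq:pareto}
P_0(\|Z\|_1>y)\le Cy^{-\alpha},\qquad E_0\min\Big\{1,\frac{1+\|Z\|_1}{\tau}\Big\}\le C\rho(\tau).
\end{equation}

\subsection{Minimax Estimation Risk over Pareto-like Models}
\begin{definition}[Model class of~\cite{zhang}]
Let $\mathcal A$ be the set of $A\in\R_+^{d\times m}$ with $JA\ge\sigma$ and $l\le a_i\le u$ for all $i$. For an integer $k\ge1$, let $\tilde M_k$ be the set of probability densities $g$ on $\R_+^m$ such that
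\[
|g/g_0-1|\le\xi k^{-s}\ \text{ everywhere},\qquad g/g_0\ \text{ is constant on }\big\{\|z\|_1>\zeta k^{\frac{1-2s}{\alpha}}\big\}.
\]
The class $M$ consists of the models $X=AZ$ in which $A\in\mathcal A$ and $Z$ has a density $g\in\bigcup_k\tilde M_k$.
\end{definition}

The symbol $O_p$ is always uniform over $M$. That is, $G_n=O_p(\beta_n)$ means that for every $\eps>0$ there is $C_\eps$ with $\limsup_n\sup_MP(|G_n|>C_\eps\beta_n)\le\eps$. The next lemma removes the index $k$ from the analysis.

\begin{lemma}[Flat tails]\label{lem:flat}
Let $\gamma=\frac{\alpha s}{1-2s}$. For a model in $M$ and $T>0$, put $r(T)=P(\|Z\|_1>T)/P_0(\|Z\|_1>T)$. Then $|r(T)-1|\le\xi$, and
\[
|g/g_0-r(T)|\le2(T/\zeta)^{-\gamma}\quad\text{on }\{\|z\|_1>T\}.
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Let $g\in\tilde M_k$. The number $r(T)$ is a weighted average of $g/g_0$ over $\{\|z\|_1>T\}$. If $T\ge\zeta k^{(1-2s)/\alpha}$, the ratio is constant on this set. Otherwise its oscillation is at most $2k^{-s}\le2(T/\zeta)^{-\gamma}$.
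\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Minimax Upper Bound}\label{sec:upper}
Fix a threshold $\tau\ge1$, and let $n_\tau$ be the number of observations with $R^{(j)}>\tau$. The Peak-over-Threshold estimator is
\[
\Pn^\tau=\frac1{n_\tau}\sum_{j:\,R^{(j)}>\tau}\delta_{\Upsilon^{(j)}},
\]
and is any fixed probability measure on $\aleph_+^1$ if $n_\tau=0$.

Let $I$ be the index of the largest $Y_i$, which is almost surely unique. Define $m+1$ random variables with values in $[0,1]$ by
\[
V_0=\frac{S_I}{R}\,1_{\{R>\tau\}},\qquad V_i=1_{\{R>\tau,\ I=i\}}\quad(1\le i\le m),
\]
and let $N_i=\sum_{j=1}^nV_i^{(j)}$. Thus $N_1,\dots,N_m$ count the exceedances with each label, and by~\eqref{eq:angle}, $2N_0$ bounds the total distance from the exceedances to their atoms. The labels serve only in the analysis, and the atoms need not be distinct. Set
\[
w_0=0,\qquad q=r(\tau/u)\,\tau^{-\alpha}\sum_{j=1}^ma_j^\alpha,
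\]
and note that $c\tau^{-\alpha}\le q\le C\tau^{-\alpha}$. The first proposition locates the means.

\begin{proposition}[Bias term]\label{prop:bias}
For every model in $M$, every $\tau\ge1$ and $0\le i\le m$,
\[
|EV_i/q-w_i|\le C\big(\rho(\tau)+\tau^{-\gamma}\big).
\]
\end{proposition}

The second is deterministic.

\begin{proposition}[Reduction to scalar sums]\label{prop:reduction}
Let $\Delta=\sum_{i=0}^m|N_i/(nq)-w_i|$. Then $\Wass_p^p(\Pn^\tau,K_A)\le2^{p+1}\Delta$.
\end{proposition}

Applying Bernstein's inequality to each $N_i$ gives a bound for all thresholds and sample sizes.

\begin{proposition}[Finite-sample bound]\label{prop:general}
For every model in $M$ and all $n\ge1$, $\tau\ge1$ and $\eps\in(0,\frac12)$, with probability at least $1-\eps$,
\begin{equation}\label{eq:general}
\Wass_p^p(\Pn^\tau,K_A)\le C\bigg(\rho(\tau)+\tau^{-\gamma}+\sqrt{\frac{\tau^\alpha\log(1/\eps)}{n}}\bigg).
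\end{equation}
\end{proposition}

It remains to choose $\tau$. Recall that $s_*=1/(2+\max\{1,\alpha\})$. Put $L_n=\log n$ if $\alpha=1$, and $L_n=1$ otherwise.

\begin{theorem}[Convergence rates]\label{thm:upper}
The following hold for all $\eps\in(0,\frac12)$ and all $n\ge2$ with $\tau_n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $s_*\le s<\frac12$ and $\tau_n=\Theta(n^{1/\min\{2+\alpha,3\alpha\}})$, then
\[
\inf_MP\Big(\Wass_p^p(\Pn^{\tau_n},K_A)\le C\sqrt{\log(1/\eps)}\,L_n\,n^{-s_*}\Big)\ge1-\eps.
\]
With $\tilde\Theta$ in place of $\Theta$, the same holds with a power of $\log n$ in place of $L_n$.
\item If $0<s<s_*$ and $\tau_n=\Theta(n^{(1-2s)/\alpha})$, then
\[
\inf_MP\Big(\Wass_p^p(\Pn^{\tau_n},K_A)\le C\sqrt{\log(1/\eps)}\,n^{-s}\Big)\ge1-\eps.
\]
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\bar s=\min\{s,s_*\}$. In both cases $\tau_n=\Theta(n^{(1-2\bar s)/\alpha})$, so
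\[
\sqrt{\tau_n^\alpha/n}=O(n^{-\bar s}),\qquad\tau_n^{-\gamma}=O(n^{-\bar s}),\qquad\rho(\tau_n)=O\big(L_n\,n^{-(1-2\bar s)/\max\{1,\alpha\}}\big).
\]
The number $(1-2\bar s)/\max\{1,\alpha\}$ equals $\bar s$ in case (i) and exceeds $\bar s$ in case (ii). Now apply~\eqref{eq:general}. A poly-log factor in $\tau_n$ changes each term by at most a poly-log factor.
\end{proof}

\subsection{Minimax Lower Bound}\label{sec:lower}
A lower bound requires $\sigma$ to leave some room in $\mathcal A$. For instance, if $d=m$ and $\sigma=u^d$, then $\mathcal A$ consists of $u$ times the permutation matrices, and $K_A$ is known in advance.

\begin{assumption}[Non-degenerate class]\label{as:room}
Some matrix in $\mathcal A$ has a column of $\ell_1$-norm less than $u$.
\end{assumption}

This is implicit in~\cite{zhang}, where the proof takes a member of $\mathcal A$ with columns of norm one. It costs no generality: we check in Appendix~\ref{app:lower} that the lower bound is false whenever the assumption fails.

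\begin{theorem}[Minimax lower bound]\label{thm:lower}
Under Assumption~\ref{as:room}, there is $c>0$ such that for all large $n$ and every estimator $\hat K$,
\begin{equation}\label{eq:lower}
\sup_MP\big(\Wass_p^p(\hat K,K_A)\ge cn^{-s}\big)\ge\tfrac14.
\end{equation}
In particular, if $\inf_MP(\Wass_p^p(\hat K,K_A)\le\beta_n^p)\to1$, then $\liminf_nn^s\beta_n^p>0$.
\end{theorem}

The proof is Le Cam's two-point method. Rescaling one factor by $1+\Theta(n^{-s})$ changes its density by a relative amount $O(n^{-s})$, uniformly on the half-line. The class $\tilde M_n$ can reproduce this change exactly, except on a tail region of probability $O(n^{2s-1})$. The $\chi^2$-divergence is therefore $O(n^{-2s}\cdot n^{2s-1})=O(n^{-1})$.

\subsection{A Two-step Minimax Estimator for $d=m$}\label{sec:twostep}
This subsection is not needed for Theorems~\ref{thm:upper} and~\ref{thm:lower}. Let $d=m$. Following~\cite{zhang}, take $\tilde\tau_n=\Theta((n/\log n)^{1/\alpha})$, and let the columns of $\tilde A$ be the $m$ k-means centers of $\Pn^{\tilde\tau_n}$. By this we mean $m$ points of $\aleph_+^1$ that globally minimize the sum, over the directions of the exceedances, of the squared Euclidean distance to the nearest center. Put
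\[
\tau_n=u\zeta n^{\frac{1-2s}{\alpha}},\qquad r_n=r(\tau_n/u),\qquad\hat p_i(t)=\frac1n\#\big\{j:(\tilde A^{-1}X^{(j)})_i>t\big\}.
\]
We will show that $\hat p_i(t)^{-1/\alpha}$ is close to $r_n^{-1/\alpha}(1+t/a_i)$. The procedure of~\cite{zhang} solves for $a_i$ at one threshold, given an estimate of $r_n$. However, this function is affine in $t$, and its slope determines $a_i$ up to a factor common to all $i$, which does not affect $K_A$. Two thresholds therefore suffice. Combining levels to eliminate a nuisance term is a familiar device in extreme value theory~\cite{pickands,fougeres}.

\begin{theorem}[Two-step estimation]\label{thm:twostep}
Let $d=m$ and $0<s<\min\{\frac12,\frac1\alpha\}$. Define $\hat\theta_1,\dots,\hat\theta_m$ in either of the following ways.
\begin{enumerate}[label=(\roman*)]
\item As in~\cite{zhang}, given an estimator $\hat r=r_n+O_p(n^{-s})$, solve $\hat p_i(\tau_n)=\hat r(1+\tau_n/\hat\theta_i)^{-\alpha}$.
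\item With no auxiliary estimator, solve $\tau_n/\hat\theta_i=\hat p_i(2\tau_n)^{-1/\alpha}-\hat p_i(\tau_n)^{-1/\alpha}$.
\end{enumerate}
Let $\hat A=\tilde A\,\diag(\hat\theta_1,\dots,\hat\theta_m)$, or the identity matrix if a step is undefined or some $\hat\theta_i\le0$. Then $\Wass_p^p(K_{\hat A},K_A)=O_p(n^{-s})$.
\end{theorem}

\section{Discussions and Open Questions}\label{sec:discussion}
For a non-degenerate class, Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the Peak-over-Threshold estimator attains the minimax rate $n^{-s}$ when $s<s_*$. They also give this rate at $s=s_*$ when $\alpha\ne1$, where~\cite{zhang} left a logarithmic gap. For square matrices, Theorem~\ref{thm:twostep}(ii) attains the rate for all $s<\min\{\frac12,\frac1\alpha\}$, which is the whole range of $s$ when $\alpha\le2$.

We have not revisited the separate statement~\cite[Proposition~3.4]{zhang} that no choice of threshold improves on $n^{-s_*}$ when $s>s_*$. Our results do not determine the minimax rate for $s>s_*$ when $m>d$, or for $s\ge1/\alpha$. Adaptation to unknown $\alpha$ and $s$ also remains to be studied.

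\appendix
\section{Appendix}\label{app}

\subsection{Proofs of Results in Section~\ref{sec:upper}}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
\textbf{Step 1: The Pareto case.} Fix $1\le i\le m$ and write $Y_{-i}=(Y_j)_{j\ne i}$. Almost surely,
\[
V_i=1_{\{Y_i>U_i\}},\qquad\text{where }U_i=\max\Big\{\tau-S_i,\ \max_{j\ne i}Y_j\Big\}.
\]
The barrier $U_i$ depends only on $Y_{-i}$ and satisfies $|U_i-\tau|\le S_i$. Adding the inequalities $U_i\ge\tau-S_i$ and $(m-1)U_i\ge S_i$ gives $U_i\ge\tau/m$. By independence,
\[
\tau^\alpha E_0[V_i\mid Y_{-i}]=a_i^\alpha\Big(\frac{a_i+U_i}{\tau}\Big)^{-\alpha}.
\]
The function $x\mapsto x^{-\alpha}$ is bounded and Lipschitz on $[1/m,\infty)$. Comparing with its value at $x=1$, we get
\begin{equation}\label{eq:key}
\big|\tau^\alpha E_0[V_i\mid Y_{-i}]-a_i^\alpha\big|\le CD_i,\qquad D_i=\min\Big\{1,\frac{a_i+S_i}{\tau}\Big\}.
\end{equation}
Since $a_i+S_i\le u(1+\|Z\|_1)$, inequality~\eqref{eq:pareto} gives $E_0D_i\le C\rho(\tau)$. Moreover, $V_0\le\sum_{i=1}^mV_iD_i$, and $D_i$ depends only on $Y_{-i}$. Hence~\eqref{eq:key} yields both
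\begin{equation}\label{eq:means}
|\tau^\alpha E_0V_i-a_i^\alpha|\le C\rho(\tau)\quad(1\le i\le m),\qquad\tau^\alpha E_0V_0\le C\rho(\tau).
\end{equation}

\textbf{Step 2: The general case.} Each of $V_0,\dots,V_m$ vanishes unless $\|Z\|_1>\tau/u$. By Lemma~\ref{lem:flat},
\[
|EV_i-r(\tau/u)E_0V_i|\le C\tau^{-\gamma}E_0V_i\le C\tau^{-\gamma-\alpha}.
\]
Combine this with~\eqref{eq:means} and divide by $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $\phi$ be $1$-Lipschitz, and subtract a constant so that $\int\phi\,\dd K_A=\sum_{i=1}^mw_i\phi(h_i)=0$. Then $|\phi|\le2$. Replacing the direction of each exceedance by its atom $h_I$ and using~\eqref{eq:angle}, we obtain
\[
\frac{n_\tau}{nq}\Big|\int\phi\,\dd\Pn^\tau\Big|\le\frac{2N_0}{nq}+\Big|\sum_{i=1}^m\Big(\frac{N_i}{nq}-w_i\Big)\phi(h_i)\Big|\le2\Delta.
\]
Since $n_\tau=N_1+\dots+N_m$, we also have $|1-n_\tau/(nq)|\le\Delta$. Therefore $|\int\phi\,\dd\Pn^\tau|\le4\Delta$. By duality $\Wass_1(\Pn^\tau,K_A)\le4\Delta$, and $\Wass_p^p\le2^{p-1}\Wass_1$ finishes the proof.
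\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Let $x=\log(2(m+1)/\eps)$ and $y=x/(nq)$, so that $y\le C\tau^\alpha\log(1/\eps)/n$. Proposition~\ref{prop:bias} gives $EN_i\le Cnq$. By~\eqref{eq:bernstein} and a union bound, with probability at least $1-\eps$ we have $|N_i-EN_i|/(nq)\le C(\sqrt y+y)$ for all $0\le i\le m$. On this event, Propositions~\ref{prop:bias} and~\ref{prop:reduction} give
\[
\Wass_p^p(\Pn^\tau,K_A)\le C\big(\rho(\tau)+\tau^{-\gamma}+\sqrt y+y\big).
\]
This implies~\eqref{eq:general} if $y\le1$. If $y>1$, then~\eqref{eq:general} follows from $\Wass_p^p\le2^p$.
\end{proof}

\subsection{Proofs of Results in Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{Step 1: The two models.} Fix $A\in\mathcal A$ with, say, $a_1<u$. For a constant $\kappa\in(0,\xi]$ to be chosen, define
\[
\lambda=(1+\kappa n^{-s})^{\frac1{\alpha+1}},\qquad\Lambda=\diag(\lambda,1,\dots,1),\qquad\check A=A\Lambda.
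\]
Since $\check A\check A^\top\succeq AA^\top$, we have $\check A\in\mathcal A$ for large $n$. Let $f$ be the density of $\Lambda Z$ under $P_0$. Then
\[
\frac{f(z)}{g_0(z)}=\frac1\lambda\Big(\frac{1+z_1}{1+z_1/\lambda}\Big)^{\alpha+1}\in[\lambda^{-1},\lambda^\alpha].
\]
Let $B=\{\|z\|_1>\zeta n^{(1-2s)/\alpha}\}$, and define a probability density by
\[
g=f\ \text{ off }B,\qquad g=\frac{\int_Bf}{\int_Bg_0}\,g_0\ \text{ on }B.
\]
The ratio $g/g_0$ is constant on $B$ and takes values in $[\lambda^{-1},\lambda^\alpha]\subset[1-\kappa n^{-s},1+\kappa n^{-s}]$. Hence $g\in\tilde M_n$, and both $(A,g)$ and $(\check A,g_0)$ are models in $M$.

\textbf{Step 2: The samples are close in law.} The ratio $g/f$ equals $1$ off $B$ and lies in $[\lambda^{-\alpha-1},\lambda^{\alpha+1}]$ on $B$. Using $f\le2g_0$ and~\eqref{eq:pareto},
\[
\int(g/f-1)^2f\le\kappa^2n^{-2s}\int_Bf\le C\kappa^2/n,
\]
with $C$ independent of $\kappa$. Choose $\kappa$ so that $C\kappa^2\le\log2$. Then~\eqref{eq:chi} gives $\mathrm{TV}(g^{\otimes n},f^{\otimes n})\le\frac12$. The two laws of $X$ are the images of $g$ and $f$ under the same map $z\mapsto Az$. So the two laws of the sample are also within $\frac12$ in total variation.

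\textbf{Step 3: The targets are separated.} We have
\[
K_{\check A}=(1-\pi_n)K_A+\pi_n\delta_{h_1},\qquad\pi_n=\frac{(\lambda^\alpha-1)w_1}{1+(\lambda^\alpha-1)w_1}=\Theta(n^{-s}).
\]
Since $A$ has rank $d\ge2$, we have $K_A(\{h_1\})<1$. Any transport of $K_{\check A}$ to $K_A$ moves mass at least $\pi_n(1-K_A(\{h_1\}))$ from $h_1$ to atoms different from $h_1$, whose locations do not depend on $n$. Thus $\Wass_p^p(K_A,K_{\check A})\ge2^pcn^{-s}$ for some $c>0$.

By the triangle inequality, the events $\{\Wass_p^p(\hat K,K_A)<cn^{-s}\}$ and $\{\Wass_p^p(\hat K,K_{\check A})<cn^{-s}\}$ are disjoint. By Step~2, their probabilities under the respective models sum to at most $\frac32$. One of them is therefore at most $\frac34$, which proves~\eqref{eq:lower}. The hypothesis of the last assertion then forces $\beta_n^p\ge cn^{-s}$ for all large $n$.
\end{proof}

\noindent\textbf{Necessity of Assumption~\ref{as:room}.} Suppose that $\mathcal A$ is non-empty and the assumption fails. Then $\mathcal A$ consists of the maximizers of $JA$ among non-negative matrices with all column norms $u$, because a column could be shortened if $JA>\sigma$. As a function of one column $v$, we have $(JA)^2=\det\Sigma+v^\top\mathrm{adj}(\Sigma)v$, where $\Sigma$ is the sum of the outer products of the other columns. This is convex in $v$, so the columns can be moved to coordinate axes one at a time without decreasing $JA$. At the last move needed, $\mathrm{adj}(\Sigma)$ would be diagonal and non-zero, and the best axis would increase $JA$ strictly. Hence no move is needed, and $\mathcal A$ is finite. By Theorem~\ref{thm:upper}, rounding $\Pn^{\tau_n}$ to the nearest possible target then recovers $K_A$ exactly, with probability tending to one uniformly over $M$.

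\subsection{Proofs of Results in Section~\ref{sec:twostep}}

\begin{proof}[Proof of Theorem~\ref{thm:twostep}]
All estimates are uniform over $M$, and $n$ is large. Let $H$ be the matrix with columns $h_i$, so that $X=HY$. Its entries lie in $[0,1]$ and $|\det H|\ge\sigma u^{-m}$. Hence $\|H^{-1}\|\le C$ in the $\ell_1$ operator norm, and the $h_i$ are at least $c$ apart.

\textbf{Step 1: The directions.} Use the notation of Section~\ref{sec:upper} with $\tau=\tilde\tau_n$, and let $y=(\log n)^{2/\alpha}$. By Proposition~\ref{prop:bias}, each of $N_1,\dots,N_m$ is binomial with mean $\Theta(\log n)$. By~\eqref{eq:key}, \eqref{eq:pareto} and $g\le2g_0$, the expected number of exceedances with $S_I>y$ is at most $Cy^{-\alpha}\log n\to0$; compare~\cite[Section~4]{avella}. So, with probability tending to one, every label occurs, there are at most $(\log n)^2$ exceedances, and by~\eqref{eq:angle} each has direction within $\eta_0=2y/\tilde\tau_n$ of its atom.

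On this event, the k-means criterion at $(h_1,\dots,h_m)$ is at most $(\eta_0\log n)^2$. Each direction is then within Euclidean distance $\eta_0\log n$ of an optimal center, and each $h_i$ is within $\eta_0(1+\log n)$ of one. These $m$ centers are distinct because the $h_i$ are separated. After reordering the columns, $\|\tilde A-H\|\le C\eta_0\log n$, so $\tilde A$ has a bounded inverse. Consequently, for a deterministic $\eta=\tilde\Theta(n^{-1/\alpha})$,
\begin{equation}\label{eq:unmix}
\|\tilde A-H\|\le\eta,\qquad\big|(\tilde A^{-1}X^{(j)})_i-Y_i^{(j)}\big|\le\eta R^{(j)}\quad\text{for all }i,j.
\end{equation}

\textbf{Step 2: The counts.} Let $t\in\{\tau_n,2\tau_n\}$. By Lemma~\ref{lem:flat}, the number of observations with $Y_i>t$ is binomial with mean $n(r_n+O(n^{-s}))(1+t/a_i)^{-\alpha}=\Theta(n^{2s})$. It thus differs from its mean by $O_p(n^s)$.

On the event~\eqref{eq:unmix}, this count differs from $n\hat p_i(t)$ by at most the number of observations with $|Y_i-t|\le\eta R$. Since $R\le|Y_i-t|+t+S_i$, the latter condition implies $|Y_i-t|\le tG$, where $G=2\eta(1+S_i/t)$. Under $P_0$, the variable $Y_i$ is independent of $G$, and its density is at most $Ct^{-\alpha-1}$ on $[t/2,\infty)$. Also, $G>\frac12$ implies $S_i>t/(8\eta)$. By~\eqref{eq:pareto},
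\[
P_0(|Y_i-t|\le tG)\le Ct^{-\alpha}E_0\min\{1,G\}+P_0\big(G>\tfrac12\big)\le Ct^{-\alpha}\big(\rho(1/\eta)+\eta^\alpha\big).
\]
The last factor is $\tilde O(n^{-1/\max\{1,\alpha\}})=o(n^{-s})$. By $g\le2g_0$ and Markov's inequality, there are $O_p(n^s)$ such observations. It follows that $\hat p_i(t)=r_n(1+t/a_i)^{-\alpha}(1+O_p(n^{-s}))$, and so
\begin{equation}\label{eq:affine}
\hat p_i(t)^{-1/\alpha}=r_n^{-1/\alpha}(1+t/a_i)+O_p(\tau_nn^{-s}).
\end{equation}

\textbf{Step 3: The weights.} By~\eqref{eq:affine}, we have $1/\hat\theta_i=1/a_i+O_p(n^{-s})$ in case (i), and $1/\hat\theta_i=r_n^{-1/\alpha}/a_i+O_p(n^{-s})$ in case (ii). In both cases, the weights $\hat w_i=\hat\theta_i^\alpha/\sum_j\hat\theta_j^\alpha$ of $K_{\hat A}$ equal $w_i+O_p(n^{-s})$. Moving the atoms first and then correcting the weights gives
\[
\Wass_1(K_{\hat A},K_A)\le\|\tilde A-H\|+\sum_{i=1}^m|\hat w_i-w_i|=O_p(n^{-s}).
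\]
The inequality $\Wass_p^p\le2^{p-1}\Wass_1$ gives the claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{kortschak} S.~Asmussen and D.~Kortschak, \emph{On error rates in rare event simulation with heavy tails}, in Proceedings of the 2012 Winter Simulation Conference, 2012.

\bibitem{asmussen} S.~Asmussen and D.~P. Kroese, \emph{Improved algorithms for rare event simulation with heavy tails}, Adv. Appl. Probab., 38 (2006), pp.~545--558.

\bibitem{avella} M.~Avella Medina, R.~A. Davis, and G.~Samorodnitsky, \emph{Spectral learning of multivariate extremes}, arXiv:2111.07799, 2021.

\bibitem{bobbia} B.~Bobbia, C.~Dombry, and D.~Varron, \emph{The coupling method in extreme value theory}, arXiv:1912.03155, 2019.

\bibitem{blm} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}, Oxford University Press, 2013.

\bibitem{boulin} A.~Boulin, \emph{Estimating max-stable random vectors with discrete spectral measure using model-based clustering}, arXiv:2402.01609, 2024.

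\bibitem{boulinbucher} A.~Boulin and A.~B\"ucher, \emph{Dimension reduction in multivariate extremes via latent linear factor models}, arXiv:2602.23143, 2026.

\bibitem{clemencon} S.~Cl\'emen\c{c}on, H.~Jalalzai, S.~Lhaut, A.~Sabourin, and J.~Segers, \emph{Concentration bounds for the empirical angular measure with statistical learning applications}, arXiv:2104.03966, 2021.

\bibitem{cooley} D.~Cooley and E.~Thibaud, \emph{Decompositions of dependence for high-dimensional extremes}, Biometrika, 106 (2019), pp.~587--604.

\bibitem{deng} S.~Deng, H.~Tang, and S.~Bai, \emph{On estimation and order selection for multivariate extremes via clustering}, arXiv:2406.14535, 2024.

\bibitem{fougeres} A.-L. Foug\`eres, L.~de~Haan, and C.~Mercadier, \emph{Bias correction in multivariate extremes}, Ann. Statist., 43 (2015), pp.~903--934.

\bibitem{hall} P.~Hall and A.~H. Welsh, \emph{Best attainable rates of convergence for estimates of parameters of regular variation}, Ann. Statist., 12 (1984), pp.~1079--1084.

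\bibitem{janssen} A.~Jan{\ss}en and P.~Wan, \emph{$k$-means clustering of extremes}, Electron. J. Stat., 14 (2020), pp.~1211--1233.

\bibitem{pickands} J.~Pickands III, \emph{Statistical inference using extreme order statistics}, Ann. Statist., 3 (1975), pp.~119--131.

\bibitem{resnick} S.~I. Resnick, \emph{Heavy-Tail Phenomena: Probabilistic and Statistical Modeling}, Springer, 2007.

\bibitem{tsybakov} A.~B. Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer, 2009.

\bibitem{villani} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem{zhang} X.~Zhang, J.~Blanchet, Y.~Marzouk, V.~A. Nguyen, and S.~Wang, \emph{Wasserstein-based minimax estimation of dependence in multivariate regularly varying extremes}, arXiv:2312.09862, 2023.
\end{thebibliography}

\end{document}
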